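\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IL}{\mathbb L}
\newcommand{\CC}{\mathcal C}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\Sh}{\mathcal S}
\newcommand{\OO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Russo--Seymour--Welsh theorem for fractal percolation in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Russo--Seymour--Welsh theorem for Mandelbrot's fractal percolation in dimensions $d\ge3$, valid at the critical point itself. If the subdivision parameter $N$ is large, then as soon as the limiting set is not totally disconnected, it has positive probability to cross any given box in the long direction, and to contain a connected set close to any prescribed continuum. For every $N$, the same holds for all continua parallel to some plane. Both results follow from a general theorem on statistically self-similar random sets, which also shows that the vacant set of the scale invariant Boolean model crosses all boxes at its critical intensity. The proof glues connected sets by an entropy argument, without planarity, reflection symmetry or positive association.
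\end{abstract}

\section{Introduction and main results}

Mandelbrot's fractal percolation \cite{Ma} is the following random construction. Fix integers $d,N\ge2$ and $p\in[0,1]$. A \emph{level-$n$ cube} is a set $N^{-n}(z+[0,1]^d)$ with $z\in\Z^d$. Declare the cubes of levels $n\ge1$ \emph{retained} independently with probability $p$. Let $\hC^n$ be the union of those level-$n$ cubes which are retained together with their ancestors of levels $1,\dots,n-1$. The \emph{full space limiting set} is $\hC:=\bigcap_n\hC^n$. Using only the cubes inside $[0,1]^d$ gives the usual limiting set $\CC$.

A set \emph{crosses} a box in a coordinate direction if its intersection with the box has a connected component meeting the two faces orthogonal to that direction. There are two classical critical values:
\begin{align*}
p_c(N,d)&:=\sup\{p:\CC\text{ is a.s.\ totally disconnected}\},\\
\tilde p_c(N,d)&:=\inf\{p:\IP_p(\CC\text{ crosses }[0,1]^d\text{ in the first direction})>0\}.
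\end{align*}
Clearly $p_c\le\tilde p_c$.

In the plane the transition is well understood. The two values agree, and the square is crossed with positive probability at the critical point \cite{CCD,DM}. Dekking and Meester \cite{DM} proved a theorem of Russo--Seymour--Welsh (RSW) type, which turns short crossings into long ones. Finer results build on it; for instance, Broman, Camia, Joosten and Meester \cite{BCJM} use it to show that the interfaces of $\CC$ are H\"older continuous curves.

Much less is known for $d\ge3$; see \cite{KT} for a survey. After work in three dimensions in \cite{CCGS}, Broman and Camia \cite{BC2} showed that for all $N$ and $d$,
\begin{equation}\label{crit}
\IP_p(\CC\text{ is not totally disconnected})>0\qquad\text{for all }p\ge p_c(N,d).
\end{equation}
For large $N$ they also proved that $p_c=\tilde p_c$ and that the unit cube is crossed with positive probability at this value \cite{BC1,BC2}. They conjectured the same for all $N$. These results do not allow one to steer a connected set. To our knowledge, there is no $d\ge3$ and no $N$ for which a box that is longer than it is wide was known to be crossed lengthwise at $p_c$.

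The obstacle is gluing. In the plane, crossings are forced to meet. On a lattice, nearby paths can be joined by opening a few edges, and the Kozma--Nitzan inequality \cite{KN,Jo} is now available. In fractal percolation there are holes on every scale, so no finite modification visibly joins two nearby connected sets. At $p_c$ one cannot sprinkle either. The purpose of this paper is to supply a gluing argument.

We need some definitions. Distances are taken in the supremum norm $|\cdot|$, and $B(x,r)$ is the closed ball. A \emph{continuum} is a non-empty compact connected subset of $\R^d$. It is \emph{non-trivial} if it is not a point, and \emph{parallel} to a linear subspace $V$ if it lies in a translate of $V$. The space of continua carries the Hausdorff distance $d_H$. A set \emph{$t$-follows} a continuum $\Gamma$ if it contains a continuum $K$ with $d_H(K,\Gamma)\le t$. Finally, $\Gamma$ is \emph{attainable} for a random set $\ZZ$ if
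\[
\lim_{R\to\infty}\IP\big(R^{-1}\ZZ\ \ \epsilon\text{-follows }\Gamma\big)=1\qquad\text{for every }\epsilon>0 .
\]

\begin{theorem}\label{largeN}
For every $d\ge3$ there is $N_0$ such that the following holds for all $N\ge N_0$ and all $p\ge p_c(N,d)$.
\begin{itemize}
\item[(i)] Every continuum is attainable for $\hC$.
\item[(ii)] For every continuum $\Gamma\subset[0,1]^d$ and $\epsilon>0$, with positive probability $\CC$ $\epsilon$-follows $\Gamma$.
\item[(iii)] Every box $\prod_i[a_i,b_i]\subset[0,1]^d$ with non-empty interior is crossed by $\CC$ with positive probability, in any given coordinate direction.
\end{itemize}
\end{theorem}

Thus the crossing probabilities of all boxes, however long and thin, jump from zero to a positive value at the same point $p_c$. The next result needs no assumption on $N$.

\begin{theorem}\label{allN}
Let $d,N\ge2$ and $p_c(N,d)\le p<1$. There is a linear subspace $V$ with $\dim V\ge2$ such that every continuum parallel to $V$ is attainable for $\hC$. If a.s.\ no non-trivial continuum in $\hC$ lies in a hyperplane, one can take $V=\R^d$.
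\end{theorem}

In three dimensions this already gives crossings in the long direction for every $N$.

\begin{corollary}\label{three}
Let $d=3$, $N\ge2$ and $p\ge p_c(N,3)$. Every box in $[0,1]^3$ with sides $\ell\times w\times w$, where $0<\ell<2w$, is crossed by $\CC$ in the first direction with positive probability. In particular $p_c(N,3)=\tilde p_c(N,3)$.
\end{corollary}

\noindent{\bf Remark} We expect that $V=\R^d$ for all $N$, but we do not prove it. What remains to be excluded for small $N$ is that all non-trivial continua are locally confined to hyperplanes. For the same reason we do not settle the conjecture $p_c=\tilde p_c$ when $d\ge4$ and $N$ is small.

\medskip
The method also applies in the continuum. Take a Poisson process on $\R^d\times(0,1]$ with intensity $\lambda r^{-d-1}dx\,dr$, and let $\mathcal V_\lambda$ be the complement of the open Euclidean balls with centres $x$ and radii $r$. This is the vacant set of the \emph{scale invariant Boolean model}. Broman and Camia \cite{BC2} showed that it has non-trivial components up to and including their critical intensity $\lambda_c$. They obtained box crossings at $\lambda_c$ for $d=2$.

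\begin{theorem}\label{boolean}
Let $d\ge2$, and let $\lambda>0$ be such that $\mathcal V_\lambda$ is not a.s.\ totally disconnected, for instance $\lambda=\lambda_c$. Then every continuum lying in a two-dimensional plane is attainable for $\mathcal V_\lambda$. Every box is crossed with positive probability in any given coordinate direction.
\end{theorem}

All of this follows from one statement. Let $\mathbb A$ be a compact metric space of \emph{letters} with a Borel probability measure $\pi$. Let $\Omega:=\mathbb A^{\{0,1,\dots\}\times\Z^d}$, with the product topology and the product measure $\IP$. We regard $\omega(j,z)$ as the letter of the cube $N^{-j}(z+[0,1]^d)$, and write $\omega|_B$ for the letters of the cubes contained in $B$. The maps
\[
(T_v\omega)(j,z):=\omega(j,z+N^jv)\quad(v\in\Z^d),\qquad (S\omega)(j,z):=\omega(j+1,z)
\]
preserve $\IP$. A \emph{hierarchical random set} is a map $\omega\mapsto\ZZ(\omega)\subset\R^d$ such that
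\begin{itemize}
\item[(H1)] $\{(x,\omega):x\in\ZZ(\omega)\}$ is closed;
\item[(H2)] $\ZZ(T_v\omega)=\ZZ(\omega)-v$ for all $v\in\Z^d$;
\item[(H3)] $N\ZZ(\omega)\subset\ZZ(S\omega)$;
\item[(H4)] for some $\rho<\infty$, $\ZZ(\omega)\cap[0,1]^d$ depends only on $\omega|_{B(0,\rho)}$.
\end{itemize}
Condition (H3) says that forgetting the coarsest level can only enlarge the set. Besides $\hC$ and $\mathcal V_\lambda$, the definition covers fractal percolation with an arbitrary law for the set of retained children of a cube.

\begin{theorem}\label{main}
Let $\ZZ$ be a hierarchical random set which is not a.s.\ totally disconnected. Let $m\ge1$ be such that a.s.\ no non-trivial continuum in $\ZZ$ lies in an affine subspace of dimension less than $m$. Then there is a linear subspace $V$ with $\dim V\ge m$ such that every continuum parallel to $V$ is attainable for $\ZZ$.
\end{theorem}

The value $m=1$ is always allowed, so there is always a direction in which arbitrarily thin tubes are crossed. In this generality $V$ can be a proper subspace. For example, take $d=N=3$ and $p$ close to $1$, and always discard the middle horizontal layer of children; then all continua are horizontal.

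We briefly describe the proof. We zoom in on a random point of a continuum in $\ZZ$ and obtain a stationary sequence of pictures. Consider the set of shapes that can be followed from this point once finitely many levels are forgotten. An entropy bound shows that this set is determined by the pictures at arbitrarily \emph{small} scales. A second entropy argument shows that anything determined by arbitrarily small scales is already known \emph{before} the point is chosen on the continuum. So almost all points of the continuum see the same set of shapes. Hence any shape seen from one point can be appended at another, and this can be repeated indefinitely.

Several ingredients are borrowed. The zooming procedure is a version of Furstenberg's CP-chains \cite{Fu,Ho}. Extracting a well-separated tree from a connected set is a standard device \cite{AB}, and counting such trees is familiar from multi-scale renormalisation, as in \cite{Ra}. Lemma~\ref{pinsker} adapts the argument of Rokhlin and Sinai \cite{RS} that the remote past and the remote future of a finite-valued stationary process coincide.

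\section{Proof of Theorem \ref{main}}

Grouping $s$ consecutive levels into one replaces $N$ by $N^s$ and preserves (H1)--(H4). We may therefore assume that $N\ge30$. Put
\[
\ZZ_k(\omega):=N^{-k}\ZZ(S^k\omega).
\]
These sets increase with $k$, and $\ZZ_k$ has the law of $N^{-k}\ZZ$. By (H1), the set of pairs $(K,\omega)$ with $K\subset\ZZ(\omega)$ is closed. Since the space of continua is $\sigma$-compact, all the events below are measurable.

We write $H$, $I$ and $D(\cdot\|\cdot)$ for entropy, mutual information and relative entropy, and use their standard properties \cite{DE,Gr}. Relative entropy satisfies the chain rule, is convex and weakly lower semicontinuous, and increases to its limit along increasing $\sigma$-fields. It is superadditive over disjoint sets of coordinates when the reference measure is a product.

An \emph{$r$-piece} is a pair $(K,z)$, where $K$ is a continuum, $z\in K$ and $\max_{y\in K}|y-z|=r$. We call $z$ its centre. If a closed connected set contains $z$ and a point at distance at least $r$ from $z$, then it contains an $r$-piece with centre $z$. This is the boundary bumping theorem \cite[Chapter V]{Na}.

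We first set up the space of pictures. Let $\Delta:=\{-N,\dots,2N\}^d$. Let $\Xi$ be the compact space of sequences $(x_j,\eta_j,L_j)_{j\in\Z}$, where $x_j\in\Delta$, $\eta_j\in\mathbb A^{\Z^d}$ and $L_j$ is a continuum in $[-1,2]^d$. The $x_j$ will be the digits of a point, $\eta_j$ the level-$j$ letters seen from it, and $L_j$ a continuum through it. For any sequence in $\Xi$, and $j\in\Z$, $i\ge0$, define
\[
X_j:=\sum_{l\ge0}N^{-l-1}x_{j+l},\qquad v_{j,i}:=N^iX_j-X_{j+i}\in\Z^d,\qquad
\omega_j(i,z):=\eta_{j+i}(z-v_{j,i}).
\]
These are continuous functions on $\Xi$. We have $|X_j|\le3$, the vector $v_{j,i}$ depends only on $x_j,\dots,x_{j+i-1}$, and $\omega_{j+k}=T_{v_{j,k}}S^k\omega_j$. By (H2),
\begin{equation}\label{seen}
\ZZ_k(\omega_0)-X_0=N^{-k}\big(\ZZ(\omega_k)-X_k\big).
\end{equation}
Let
\[
\FF_j:=\sigma(\omega_i,L_i,x_{i-1}:i\le j).
\]
These $\sigma$-fields increase and together generate the Borel sets of $\Xi$. Informally, $\FF_0$ knows the whole configuration and the continuum $L_0$, but not the digits of the point $X_0$. Put $\Lambda:=B(0,6)$.

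\begin{lemma}\label{zoom}
There is a shift-invariant probability measure $\IQ$ on $\Xi$ with the following properties.
\begin{itemize}
\item[(a)] A.s., $X_0\in L_0\subset\ZZ(\omega_0)$ and $1\le\operatorname{diam}L_0\le2$.
\item[(b)] A.s., the conditional law of $X_0$ given $\FF_0$ has support $L_0$.
\item[(c)] The law of $\omega_0|_\Lambda$ has finite relative entropy with respect to $\IP$. For every bounded $B$, the law of $\omega_0|_B$ is absolutely continuous with respect to $\IP$.
\end{itemize}
\end{lemma}

\noindent{\em Proof.} Let $E_0$ be the event that $\ZZ$ contains a $1$-piece with centre in $[0,1]^d$. By the hypothesis, (H2) and (H3), we have $\IP(E_0)>0$. Sample $\omega$ from $\IP(\cdot\mid E_0)$ and choose such a piece. It is the root of a binary tree of pieces, in which the two children of an $r$-piece $(K,z)$ are constructed with fresh randomness as follows.
\begin{enumerate}
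\item With probability $1/2$ put $w_0:=z$. Otherwise pick a uniform point of $B(z,2r)$ and let $w_0$ be a point of $K$ nearest to it.
\item Choose $w_1\in K$ with $|w_1-w_0|\ge r/2$.
\item For $b=0,1$, child $b$ is an $(r/N)$-piece inside $K$ with centre $w_b$.
\end{enumerate}
Each choice is from a non-empty compact set with closed graph, so it can be made measurably.

For a vertex $u$ of generation $j$, write $(K_u,z_u)$ for its piece and $q_u:=\lfloor N^jz_u\rfloor\in\Z^d$. Then $N^jK_u-q_u\subset[-1,2]^d$, and $q_{u'}-Nq_u\in\Delta$ for each child $u'$ of $u$. If two distinct vertices of generation $j$ have their last common ancestor in generation $i$, their centres are at distance at least $N^{-i}/2-2N^{-i-1}\ge13N^{-j}$. Hence
\begin{equation}\label{sep}
\text{the boxes }q_u+\Lambda,\text{ for $u$ in generation $j$, have disjoint interiors.}
\end{equation}

Let $u_0,u_1,\dots$ be an independent uniformly random ray of the tree, and let $X$ be the point of $\bigcap_jK_{u_j}$. For $j\ge0$ put
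\[
x_j:=q_{u_{j+1}}-Nq_{u_j},\qquad\eta_j(z):=\omega(j,q_{u_j}+z),\qquad L_j:=N^jK_{u_j}-q_{u_j},
\]
and extend this arbitrarily to $j<0$. For this random element of $\Xi$ and $j\ge0$,
\[
X_j=N^jX-q_{u_j},\qquad\omega_j=T_{q_{u_j}}S^j\omega .
\]
Let $\IQ^M$ be the law of the sequence shifted by an independent uniform element of $\{0,\dots,M-1\}$. Let $\IQ$ be a subsequential weak limit of $\IQ^M$ as $M\to\infty$. It is shift-invariant. Property (a) is a closed condition that holds under every $\IQ^M$, so it holds under $\IQ$.

For (b), fix $y\in\R^d$, $s\in(0,1]$ and $n$ with $N^{-n}\le s$. Condition on $\omega$ and on the ray and its pieces up to generation $j$, and suppose that some $y'\in L_j$ has $|y-y'|\le s$. Measure distances in the coordinates of $L_j$. With conditional probability $c(s):=(s/2)^d4^{-n-1}$, all of the following happen:
\begin{itemize}
\item at $u_j$, the uniform point is used and falls within $s$ of $y'$;
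\item at each of the next $n$ vertices of the ray, $w_0$ is the current centre;
\item at all these $n+1$ vertices, the ray moves to child $0$.
\end{itemize}
On this event $|X_j-y|\le4s$.

Now let $\phi\ge0$ be a continuous function of finitely many of the variables generating $\FF_0$, which vanishes when $\operatorname{dist}(y,L_0)\ge s$. We have just shown that
\[
\int\phi\,\mathbf 1_{\{|X_0-y|\le4s\}}\,d\IQ^M\ \ge\ c(s)\int\phi\,d\IQ^M-o(1).
\]
The integrand on the left is upper semicontinuous, so the inequality passes to $\IQ$. Therefore $\IQ(|X_0-y|\le4s\mid\FF_0)\ge c(s)$ a.s.\ on $\{\operatorname{dist}(y,L_0)<s\}$. Using this for rational $y$ and $s$, together with (a), gives (b).

For (c), let $\Theta$ be the list of all $q_u$ up to generation $j$. It takes at most $|\Delta|^{2^{j+1}}$ values. Given a value $\theta$ of probability $r_\theta>0$, the law of $\omega$ has density at most $1/(r_\theta\IP(E_0))$ with respect to $\IP$. Let $\mu_{\theta,u}$ be the conditional law of $(T_{q_u}S^j\omega)|_\Lambda$. By (\ref{sep}) and superadditivity,
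\[
\sum_{u\text{ in generation }j}D(\mu_{\theta,u}\|\IP)\le\log\frac1{r_\theta\IP(E_0)} .
\]
The law of $\omega_j|_\Lambda$ is $\sum_{\theta,u}r_\theta2^{-j}\mu_{\theta,u}$. By convexity its relative entropy is at most
\[
2^{-j}\big(H(\Theta)-\log\IP(E_0)\big)\le2\log|\Delta|-\log\IP(E_0)=:C_0 .
\]
Convexity and lower semicontinuity give the same bound for $\omega_0|_\Lambda$ under $\IQ$.

Finally, $\omega_0=T_vS^n\omega_{-n}$ with $v=v_{-n,n}$, and $|v|\le2N^n+2$ a.s.\ by (a). For each such $v$, the letters $(T_vS^n\omega_{-n})|_{B(0,N^n)}$ are among those of $\omega_{-n}|_\Lambda$. Since $T_vS^n$ preserves $\IP$ and there are finitely many $v$, the law of $\omega_0|_{B(0,N^n)}$ is absolutely continuous. \hfill$\Box$

\medskip
From now on we work under $\IQ$. For integers $a<b$ define the \emph{germ}
\[
G_{a,b}:=\Big(x_j,\ \big(\eta_j(z)\big)_{|z|\le N^{j-a}}\Big)_{a\le j<b},
\]
and define $G_a$ in the same way with $b=\infty$. Thus $G_a$ describes the point and its surroundings at scales $N^{-a}$ and smaller. The variables of $G_{a+1}$ are among those of $G_a$.

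Under the \emph{reference measure}, all the variables $x_j$ and $\eta_j(z)$ are independent, with $x_j$ uniform on $\Delta$ and $\eta_j(z)$ of law $\pi$. For $a<b$, let $\IQ_{a,b}$ be the following law for $G_a$. The part $G_b$ has its law under $\IQ$. The other variables of $G_a$ are independent of it and follow the reference measure.

\begin{lemma}\label{info}
\begin{itemize}
\item[(a)] For all $a<b$, the law of $G_a$ is absolutely continuous with respect to $\IQ_{a,b}$.
\item[(b)] $I(G_{0,k};G_k)=o(k)$ as $k\to\infty$.
\end{itemize}
\end{lemma}

\noindent{\em Proof.} Let $D_n$ be the relative entropy of the law of $G_{0,n}$ with respect to the reference measure. For $|z|\le N^j$ we have $\eta_j(z)=\omega_0(j,z+v_{0,j})$, and $|v_{0,j}|\le2N^j+2$ a.s. So, given $x_0,\dots,x_{n-1}$, the letters in $G_{0,n}$ are distinct, specified letters of $\omega_0|_\Lambda$. The digits themselves contribute at most $n\log|\Delta|$ to $D_n$. Conditioning on them raises the relative entropy of $\omega_0|_\Lambda$ by at most $n\log|\Delta|$ on average. Hence
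\[
D_n\le C_0+2n\log|\Delta| .
\]

The germs $G_{0,k}$ and $G_{k,k+n}$ are disjoint families of variables of $G_{0,k+n}$. By stationarity,
\begin{equation}\label{super}
D_{k+n}\ge D_k+D_n+I(G_{0,k};G_{k,k+n}).
\end{equation}
By Fekete's lemma $D_n/n$ tends to a finite limit $\delta$.

By the chain rule, $D_{k+n}-D_n$ is the relative entropy of the law of $G_{0,k+n}$ with respect to its law under $\IQ_{0,k}$. It is therefore non-decreasing in $n$, and its limit is the relative entropy of the law of $G_0$ with respect to $\IQ_{0,k}$. Since $D_n/n\to\delta$, this limit equals $k\delta<\infty$. With stationarity this proves (a). Letting $n\to\infty$ in (\ref{super}) gives $I(G_{0,k};G_k)\le k\delta-D_k=o(k)$. \hfill$\Box$

\medskip
Let $\TT$ be the collection of events which, for every $k$, agree $\IQ$-a.s.\ with an event in $\sigma(G_k)$. It is invariant under the shift.

\begin{lemma}\label{pinsker}
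Every event in $\TT$ agrees a.s.\ with an event in $\FF_0$.
\end{lemma}

\noindent{\em Proof.} Let $\tau_0$ be the indicator of an event in $\TT$, let $\tau_j$ be its shift by $j$, and put $\tau^k:=(\tau_0,\dots,\tau_{k-1})$. Given $\epsilon>0$, choose $M$ with $H(\tau_0\mid G_{0,M})\le\epsilon$. For $0\le j\le k-M$ the germ $G_{j,j+M}$ is part of $G_{0,k}$. Hence $H(\tau^k\mid G_{0,k})\le k\epsilon+M\log2$. On the other hand, $\tau^k$ is a.s.\ a function of $G_k$. Thus
\[
H(\tau^k)\le I(G_{0,k};G_k)+k\epsilon+M\log2,
\]
and Lemma~\ref{info}(b) shows that $H(\tau^k)=o(k)$.

For $i\ge0$ let
\[
h_i:=H(\tau_0\mid\FF_i)-H(\tau_0\mid\FF_{i+1})=I(\tau_0;\FF_{i+1}\mid\FF_i).
\]
By stationarity and telescoping,
\[
kh_i=\sum_{j=0}^{k-1}I(\tau_j;\FF_{i+j+1}\mid\FF_{i+j})\le\sum_{j=0}^{k-1}I(\tau^k;\FF_{i+j+1}\mid\FF_{i+j})\le H(\tau^k).
\]
So $h_i=0$ for all $i$. Since the $\FF_i$ generate all events, $H(\tau_0\mid\FF_0)=\lim_iH(\tau_0\mid\FF_i)=0$. \hfill$\Box$

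\medskip
For $\omega\in\Omega$ and $y\in\R^d$, the set $\Sh(\omega,y)$ of \emph{shapes seen from $y$} is the $d_H$-closure of
\[
\{K\text{ a continuum}:\ 0\in K,\ \ y+K\subset\ZZ_k(\omega)\text{ for some }k\}.
\]

\begin{lemma}\label{tail}
For every bounded open set $\OO$ of continua, the event that $\Sh(\omega_0,X_0)$ meets $\OO$ belongs to $\TT$.
\end{lemma}

\noindent{\em Proof.} Call this event $E$. Let $F_k$ be the event that $\ZZ_k(\omega_0)-X_0$ contains a member of $\OO$ which contains $0$. As subsets of $\Xi$, the events $F_k$ increase to $E$.

Suppose that the members of $\OO$ lie in $B(0,r)$. By (\ref{seen}), (H2) and (H4), the event $F_k$ is determined by $X_k$ and $\omega_k|_{B(0,rN^k+\rho+4)}$. Since $|v_{k,i}|\le6N^i$, these are determined by the variables $x_j$ and $\eta_j(z)$ with $j\ge k$ and $|z|\le(r+\rho+10)N^j$. Fix $a<0$ with $N^{-a}\ge r+\rho+10$. Then $E$ is determined by $G_a$, and it is unaffected by changing the variables of finitely many levels.

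Let $b\ge0$. Under $\IQ_{a,b}$, conditionally on $G_b$, the remaining variables of $G_a$ are independent. By Kolmogorov's zero--one law, $E$ agrees $\IQ_{a,b}$-a.s.\ with an event in $\sigma(G_b)$. By Lemma~\ref{info}(a) it does so $\IQ$-a.s.\ as well. \hfill$\Box$

\medskip
We can now glue. Let $V(L_0)$ be the linear span of $L_0-L_0$.

\begin{lemma}\label{glue}
A.s., for every continuum $\Gamma\subset V(L_0)$ containing $0$, some $\ZZ_k(\omega_0)$ $(2d+5)$-follows $\Gamma$.
\end{lemma}

\noindent{\em Proof.} A closed set of continua is determined by which members of a countable base of bounded open sets it meets. So by Lemmas~\ref{pinsker} and \ref{tail}, $\Sh(\omega_0,X_0)$ is a.s.\ equal to an $\FF_0$-measurable set $\Sh$. Both $\omega_0$ and $L_0$ are $\FF_0$-measurable. Therefore
\[
L':=\{y\in L_0:\Sh(\omega_0,y)=\Sh\}
\]
a.s.\ has full measure under the conditional law of $X_0$ given $\FF_0$. By Lemma~\ref{zoom}(b), $L'$ is dense in $L_0$. The rest of the proof is deterministic.

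Let $y,y'\in L'$. If $K\ni0$ is a continuum with $y'+K\subset\ZZ_k(\omega_0)$, then $L_0\cup(y'+K)$ is a continuum in $\ZZ_k(\omega_0)$ which contains $y$. Since $y$ and $y'$ see the same shapes, taking closures gives
\begin{equation}\label{append}
K\in\Sh\quad\Longrightarrow\quad(L_0-y)\cup(y'-y+K)\in\Sh .
\end{equation}
Start from $\{0\}\in\Sh$ and apply (\ref{append}) repeatedly, from the last step to the first. We find that for any finite walk from $0$ with steps in $L'-L'$, some member of $\Sh$ contains all points of the walk and lies within distance $2$ of them.

Since $L'$ is dense in $L_0$, the symmetric set $L'-L'$ contains a basis of $V(L_0)$. The lattice it generates tiles $V(L_0)$ by closed parallelepipeds of diameter at most $2d$. Let $W$ be the set of vertices of the tiles that meet $\Gamma$. Then $0\in W$ and $d_H(W,\Gamma)\le2d$. As $\Gamma$ is connected, $W$ is the range of a finite walk from $0$ whose steps are basis vectors or their negatives. So $\Sh$ has a member within Hausdorff distance $2d+2$ of $\Gamma$. The claim follows because $\Sh=\Sh(\omega_0,X_0)$ and $|X_0|\le2$. \hfill$\Box$

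\medskip\noindent
{\em Proof of Theorem \ref{main}.} It remains to pass from $\IQ$ to $\IP$. Let $A(\Gamma,t)\subset\Omega$ be the event that some $\ZZ_k$ $t$-follows $\Gamma$. It depends only on the letters in a bounded region. Since the $\ZZ_k$ increase, it has $\IP$-probability $0$ or $1$. Moreover,
\begin{equation}\label{inv}
\IP(A(\Gamma,t))=\IP(A(N\Gamma,Nt))=\IP(A(\Gamma+v,t))\qquad(v\in\Z^d).
\end{equation}

Fix a dense sequence of continua $\Gamma_i$. By Lemma~\ref{zoom}(c), $\IQ$-a.s.\ $\omega_0$ lies in none of those events $A(\Gamma_i,2d+6)$ which are $\IP$-null. By Lemma~\ref{zoom}(a),(c) and the hypothesis on $m$, we also have $\dim V(L_0)\ge m$ a.s. Fix one element of $\Xi$ with these two properties for which the conclusion of Lemma~\ref{glue} holds, and put $V:=V(L_0)$.

Let $\Gamma\subset V$ be a continuum containing $0$, and choose $i$ with $d_H(\Gamma_i,\Gamma)\le1$. Our fixed $\omega_0$ lies in $A(\Gamma_i,2d+6)$, so this event is not null. Hence $\IP(A(\Gamma,2d+7))=1$. Applying this to $N^n\Gamma$ and using (\ref{inv}), we get $\IP(A(\Gamma,\epsilon))=1$ for all $\epsilon>0$. By (\ref{inv}) again, the same holds for the translates of $\Gamma$ by the dense set $\bigcup_nN^{-n}\Z^d$, and so for all translates.

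Thus, for every continuum $\Gamma$ parallel to $V$ and every $\epsilon>0$,
\[
\IP\big(N^{-k}\ZZ\ \ \epsilon\text{-follows }\Gamma\big)=\IP\big(\ZZ_k\ \ \epsilon\text{-follows }\Gamma\big)\longrightarrow1 .
\]
To pass from $R=N^k$ to all large $R$, apply this to a finite $\epsilon$-net of the compact family $\{t\Gamma:1\le t\le N\}$. \hfill$\Box$

\section{Proofs of Theorems \ref{largeN}, \ref{allN}, \ref{boolean} and Corollary \ref{three}}

We first check that our two models are hierarchical random sets.

For $\hC$, take $\mathbb A=\{0,1\}$ and ignore the letters of level $0$. Each condition $x\in\hC^n(\omega)$ is closed, which gives (H1). Conditions (H2)--(H4) are immediate.

For $\mathcal V_\lambda$, take $N=2$ and let $\mathbb A$ be the space of compact subsets of $[-1,2]^d$ that contain its boundary, with the Hausdorff distance. Assign to a level-$j$ cube the balls centred in it with radius in $(2^{-j-1},2^{-j}]$. Rescale the cube to $[0,1]^d$, and let its letter be the part of $[-1,2]^d$ not covered by these balls. In general a letter $F$ removes the corresponding rescaled copy of $[-1,2]^d\setminus F$. Being removed by a given letter is an open condition on the pair (point, letter), which gives (H1). Again (H2)--(H4) are immediate.

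\begin{lemma}\label{segment}
If $p<1$, then a.s.\ $\hC$ contains no line segment. The same holds for $\mathcal V_\lambda$ if $\lambda>0$.
\end{lemma}

\noindent{\em Proof.} It suffices to consider segments in $B(0,1)$ of length at least some fixed $\ell>0$. Put $r_n:=N^{-n}/(8d)$. Each such segment is within Hausdorff distance $r_n$ of a segment with endpoints in $r_n\Z^d$, and there are $O(N^{2dn})$ of the latter to consider. On each of them choose $\lfloor\ell N^n/10\rfloor$ points at mutual distance at least $5N^{-n}$.

For each chosen point $x$, the ball $B(x,r_n)$ is entirely removed at level $n$ with probability at least some $c>0$ that does not depend on $n$. These events are independent. So the probability in question is $O\big(N^{2dn}(1-c)^{\lfloor\ell N^n/10\rfloor}\big)$, which tends to $0$. \hfill$\Box$

\medskip\noindent
{\em Proof of Theorem \ref{allN}.} By (\ref{crit}) and Lemma~\ref{segment}, Theorem~\ref{main} applies with $m=2$. Under the additional assumption it applies with $m=d$. \hfill$\Box$

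\medskip
The next lemma brings us back to the unit cube.

\begin{lemma}\label{unit}
Let $p>0$ and let $\Gamma$ be attainable for $\hC$.
\begin{itemize}
\item[(a)] If $\Gamma\subset(0,1)^d$, then for every $\epsilon>0$, with positive probability $\CC$ $\epsilon$-follows $\Gamma$.
\item[(b)] Let $B=\prod_i[a_i,b_i]\subset[0,1]^d$ have non-empty interior. Suppose that $\Gamma$ lies in $\R\times\prod_{i\ge2}(a_i,b_i)$ and meets both $\{x_1<a_1\}$ and $\{x_1>b_1\}$. Then with positive probability $\CC$ crosses $B$ in the first direction.
\end{itemize}
\end{lemma}

\noindent{\em Proof.} We may take $\epsilon$ small. Let $\ZZ_k$ be the full space limiting set obtained by ignoring levels $1,\dots,k$. For large $k$ it $\epsilon$-follows $\Gamma$ with positive probability. Independently, with positive probability all cubes of levels $1,\dots,k$ in $[0,1]^d$ are retained. In that case $\CC$ and $\ZZ_k$ agree on $(0,1)^d$. This proves (a).

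In (b), on the same event and for every small $t>0$, the set $\CC\cap B$ contains a continuum joining $\{x_1=a_1+t\}$ to $\{x_1=b_1-t\}$. Since $\CC$ is compact, a subsequential limit of these continua as $t\to0$ is a crossing. \hfill$\Box$

\medskip\noindent
{\em Proof of Corollary \ref{three}.} We may assume $p<1$. By Theorem~\ref{allN} there is $a\ne0$ such that all segments orthogonal to $a$ are attainable. The law of $\hC$ is invariant under permutations and sign changes of the coordinates, so we may assume $0\le a_1\le a_2\le a_3$.

The vector $v=(a_2+a_3,-a_1,-a_1)$ is orthogonal to $a$ and satisfies $|v_2|,|v_3|\le v_1/2$. Take the segment with direction $v$, centred at the centre of the box, whose extent in the first coordinate is some $\ell'\in(\ell,2w)$. Its other extents are less than $w$, so Lemma~\ref{unit}(b) applies. The case $\ell=w=1$ gives $\tilde p_c\le p_c$. \hfill$\Box$

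\medskip\noindent
{\em Proof of Theorem \ref{boolean}.} By Lemma~\ref{segment}, Theorem~\ref{main} applies with $m=2$. By rotation invariance, every planar continuum is then attainable. Given a box, take a segment along its axis which protrudes from both ends, and a small $\epsilon$. For large $k$, the complement of the balls of radius at most $2^{-k}$ $\epsilon$-follows this segment with positive probability. Independently, with positive probability no larger ball meets the box. \hfill$\Box$

\medskip
For Theorem~\ref{largeN} we must exclude continua in hyperplanes. Let $\IL^d$ be the graph on $\Z^d$ in which distinct $z,z'$ are adjacent if $|z-z'|\le1$ and $z_i=z_i'$ for at least one $i$. Two cubes of the same level which intersect, but are not adjacent in $\IL^d$, share only a corner. Let $\mathbb H$ be the quotient of $\IL^d$ by the translation $z\mapsto z+(4d+3)e_d$. Both graphs are vertex-transitive. Write $p_c(\IL^d)$ and $p_c(\mathbb H)$ for their site percolation thresholds. We use three known results.
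\begin{itemize}
\item Falconer and Grimmett \cite{FG}: $\tilde p_c(N,d)\to p_c(\IL^d)$ as $N\to\infty$.
\item Martineau and Severo \cite{MS}: suppose a non-trivial group acts freely by automorphisms on a quasi-transitive graph with threshold less than $1$, and the quotient is quasi-transitive. Then the quotient has a strictly larger threshold, for site as for bond percolation. Hence $p_c(\IL^d)<p_c(\mathbb H)$.
\item Sharpness, see \cite{AV}: in subcritical site percolation on a quasi-transitive graph, the size of the cluster of a vertex has an exponential tail.
\end{itemize}

\begin{lemma}\label{flat}
If $d\ge3$, $N\ge2$ and $p<p_c(\mathbb H)$, then a.s.\ no non-trivial continuum in $\hC$ lies in a hyperplane.
\end{lemma}

\noindent{\em Proof.} A fixed point lies in $\hC^n$ with probability at most $2^dp^n$. So a.s.\ $\hC$ contains no corner of any cube, and we assume this below. By symmetry it suffices to exclude continua $K\subset\hC\cap B(0,1)$ of diameter at least a fixed $\ell>0$ which lie in a hyperplane $\{a\cdot x=c\}$ with $a_d=|a|=1$. Note that then $|c|\le d$.

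Given such a $K$ and a level $n$, consider the retained level-$n$ cubes that meet $K$. They cover $K$, which is connected and contains no corners. Their indices $z$ therefore form a connected subset of $\IL^d$, with at least $\ell N^n$ elements.

Round $a$ and $c$ to $a'\in N^{-n}\Z^d$ and $c'\in N^{-n}\Z$, keeping $a'_d=|a'|=1$. All the indices $z$ lie in
\[
\Sigma:=\{z\in\Z^d:|a'\cdot z-N^nc'|\le2d+1\}.
\]
Each line parallel to $e_d$ meets $\Sigma$ in at most $4d+3$ consecutive sites. So the quotient map is injective on $\Sigma$, and it preserves adjacency. The cluster of a site in $\Sigma$ is thus stochastically no larger than the cluster of a vertex of $\mathbb H$.

There are $O(N^{dn})$ choices for $(a',c')$ and $O(N^{dn})$ choices for a starting site. The probability that $K$ exists is therefore $O(N^{2dn}e^{-\kappa\ell N^n})$ for some $\kappa>0$. Now let $n\to\infty$. \hfill$\Box$

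\medskip\noindent
{\em Proof of Theorem \ref{largeN}.} By the first two results quoted above, there is $N_0$ such that
\[
p_c(N,d)\le\tilde p_c(N,d)<p_c(\mathbb H)\qquad\text{for all }N\ge N_0 .
\]
By monotonicity it is enough to treat $p=p_c(N,d)$. Lemma~\ref{flat} and Theorem~\ref{allN} then give (i). For (ii), shrink $\Gamma$ slightly towards the centre of the cube and apply Lemma~\ref{unit}(a). For (iii), apply Lemma~\ref{unit}(b) to a segment along the axis of the box, after permuting the coordinates. \hfill$\Box$

\end{document}
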